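\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{\sc Strichartz inequalities on surfaces with cusps:\\ a proof by vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bouclet's Strichartz inequalities for the nonzero angular modes of the wave and Schr\"odinger equations on surfaces with ends of finite area. For both equations, dispersion is obtained by commuting with a boost whose coefficient solves Burgers' equation. The argument uses no pseudodifferential calculus, no parametrix and no Littlewood-Paley theorem. We also show in a few lines, for every profile of the cusp, that the inequalities fail for zero modes and that the semiclassical loss is sharp.
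\end{abstract}

\section{Introduction}

Strichartz inequalities measure the integrability that a wave gains by dispersing. On $\R^2$, for finite $p,q\ge2$, solutions of the wave equation obey
\begin{equation}\label{wadm}
\|\Psi\|_{L^p([0,1];L^q)}\lesssim\|\Psi(0)\|_{H^{\sigma_{\rm w}}}+\|\partial_t\Psi(0)\|_{H^{\sigma_{\rm w}-1}},\qquad
\frac2p+\frac1q=\frac12,\quad\sigma_{\rm w}=\frac32\Big(\frac12-\frac1q\Big),
\end{equation}
and solutions of the Schr\"odinger equation obey
\begin{equation}\label{sadm}
\|\Psi\|_{L^p([0,1];L^q)}\lesssim\|\Psi(0)\|_{L^2},\qquad\frac1p+\frac1q=\frac12
\end{equation}
(see \cite{KT}). On a closed surface, (\ref{wadm}) remains true \cite{Kap}, while (\ref{sadm}) holds at frequency $1/h$ on time intervals of length $h$, and hence on $[0,1]$ with a loss of $1/p$ derivatives \cite{BGT}.

In a cusp the injectivity radius tends to zero and these results do not apply. Bouclet \cite{B} found what replaces them. Zero angular modes satisfy no Strichartz inequality. The other modes satisfy (\ref{wadm}), and they satisfy the semiclassical form of (\ref{sadm}) with a sharp loss of $1/(2p)$ derivatives. His proof, the only one we know of, combines resolvent estimates, a pseudodifferential calculus with operator valued symbols, Egorov's theorem, Calder\'on-Zygmund theory and Fourier integral operators, each made uniform along the cusp. The purpose of this paper is to obtain the same results from energy estimates.

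We work under the assumptions of \cite{B}. The end is
$$\cS_0=[r_0,\infty)\times\cA,\qquad G_0=dr^2+e^{-2\phi(r)}g_\cA,$$
where $(\cA,g_\cA)$ is a finite union of circles and $\phi\in C^\infty(\R,\R)$ satisfies
\begin{equation}\label{hyp}
\int_{r_0}^\infty e^{-\phi(r)}dr<\infty,\qquad\phi^{(j)}\in L^\infty(\R)\quad(j\ge1).
\end{equation}
Since $e^{-\phi(r)}\lesssim\int_r^{r+1}e^{-\phi}$, we have $\phi(r)\to+\infty$ as $r\to+\infty$. The surface $(\cS,G)$ is either $(\cS_0,G_0)$ or is obtained by smoothly attaching a compact surface along $r=r_0$. We write $L^q_G$ and $L^q_{G_0}$ for the Lebesgue spaces of the two Riemannian measures, and $\Delta$ for the Friedrichs extension of the Laplacian of $\cS$. We set
$$\Lambda=\sqrt{-\Delta},\qquad\cD=\bigcap_j{\rm Dom}(\Delta^j),\qquad\|\psi\|_{H^\sigma_G}=\|(1-\Delta)^{\sigma/2}\psi\|_{L^2_G}.$$
Let $(e_k)_{k\ge0}$ be an orthonormal basis of $L^2(\cA)$ with $-\Delta_\cA e_k=\mu_k^2e_k$ and
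$$0=\mu_0=\dots=\mu_{k_0-1}<\mu_{k_0}\le\mu_{k_0+1}\le\cdots.$$
Let $\Pi$ be the projection on the modes $k<k_0$, acting on functions on $\cS_0$. Finally, fix any $r_1>r_0$ and put
$$Q=(1-\Pi)\,{\bf 1}_{[r_1,\infty)}(r):L^2_G\to L^2_{G_0}.$$

The five statements below carry the same numbers as in \cite{B}. The first one explains why $\Pi$ has to be removed.

\begin{theo}[Zero modes]\label{t1}
Let $p\ge1$, $q>2$, $\sigma\ge0$. There are nonzero functions $\psi_n\in C_0^\infty((r_0,\infty)\times\cA)$ with $\Pi\psi_n=\psi_n$ such that, whether $U(t)$ is the identity, $\cos(t\Lambda)$ or $e^{\pm it\Delta}$,
$$\|U(t)\psi_n\|_{L^p([0,1];L^q_{G_0})}\big/\|\psi_n\|_{H^\sigma_G}\longrightarrow+\infty.$$
\end{theo}

The main results are the next three.

\begin{theo}[Wave equation]\label{t2}
Let $p,q\in[2,\infty)$ and $\sigma_{\rm w}$ be as in (\ref{wadm}). For all $\psi_0,\psi_1\in\cD$, the function $\Psi(t)=\cos(t\Lambda)\psi_0+\frac{\sin(t\Lambda)}{\Lambda}\psi_1$ satisfies
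$$\|Q\Psi\|_{L^p([0,1];L^q_{G_0})}\le C\|\psi_0\|_{H_G^{\sigma_{\rm w}}}+C\|\psi_1\|_{H_G^{\sigma_{\rm w}-1}}.$$
\end{theo}

\begin{theo}[Semiclassical Schr\"odinger equation]\label{t3}
Let $p,q\in[2,\infty)$ be as in (\ref{sadm}), let $\sigma_{\rm S}=\frac12(\frac12-\frac1q)$ and let $\varphi\in C_0^\infty(\R)$. For all $\psi\in L^2_G$ and $h\in(0,1]$,
$$\|Qe^{it\Delta}\varphi(-h^2\Delta)\psi\|_{L^p([0,h];L^q_{G_0})}\le C\|\psi\|_{H_G^{\sigma_{\rm S}}}.$$
\end{theo}

\begin{coro}\label{c4}
For the same $p,q$ and all $\psi\in\cD$,
$$\|Qe^{it\Delta}\psi\|_{L^p([0,1];L^q_{G_0})}\le\|Qe^{it\Delta}\psi\|_{L^{2p}([0,1];L^q_{G_0})}\le C\|\psi\|_{H_G^{\frac1p+\sigma_{\rm S}}}.$$
\end{coro}

The index $\sigma_{\rm S}$ cannot be lowered in Theorem \ref{t3}.

\begin{theo}[Sharpness]\label{t5}
There are $\varphi\in C_0^\infty(\R)$ and, for small $h$, nonzero functions $\psi^h\in C_0^\infty((r_0,\infty)\times\cA)$ such that, for all $p,q$ as in Theorem \ref{t3} and all $\sigma<\sigma_{\rm S}$,
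$$\|Qe^{it\Delta}\varphi(-h^2\Delta)\psi^h\|_{L^p([0,h];L^q_{G_0})}\big/\|\psi^h\|_{H^\sigma_G}\longrightarrow+\infty\qquad(h\to0).$$
The same is true with $H^\sigma_{G_0}$ in the denominator.
\end{theo}

In \cite{B}, Theorem \ref{t5} and the Schr\"odinger part of Theorem \ref{t1} are stated for $\phi(r)=r$. The exponent $2p$ of Corollary \ref{c4} is not stated there, though it is implicit in the proof.

From \cite{B} we keep the general scheme, namely the reduction, by the Sobolev inequality on $\cA$, to dispersion estimates for a single angular mode on a bounded interval in $r$. Our counterexamples also start from the same kind of data. No result of \cite{B} is used. The one dimensional problem is a Schr\"odinger or Klein-Gordon equation with a large variable mass. For constant mass, such equations commute with the boosts $-iht\partial_r-r$ and $t\partial_r+r\partial_t$. We replace the coefficient $r$ by $tb(t,r)$, where $b$ is the velocity of the classical particles emitted from the origin. Burgers' equation for $b$ is the condition under which the commutator is harmless, however large the mass. One energy estimate then gives the decay.

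This device has several antecedents. Boosts were used to prove decay by Ginibre and Velo \cite{GV} and by Klainerman \cite{K1}. Klainerman \cite{K2} derived Strichartz inequalities on curved backgrounds from vector fields, and Wong \cite{W1,W2} recovered in this way the $L^1$--$L^\infty$ bounds for the free Schr\"odinger and Klein-Gordon equations. Our Lorentzian boost is tangent to the intrinsic hyperboloids of Wang \cite{Wa}. Galilean boosts built on an eikonal phase are discussed by Carles and Miller \cite{CM}; see \cite{OPT} for recent work on modified commutators. The Schr\"odinger bound that we prove on the line is not new, since it follows from Fujiwara's construction \cite{F}. For the remaining steps we borrow the finite propagation method of Cheeger, Gromov and Taylor \cite{CGT}, and Hedberg's pointwise interpolation \cite{H} in the form familiar from refined Sobolev inequalities \cite{GMO}.

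Besides the spectral theorem and basic facts on smooth linear equations (regularity and finite propagation speed), we quote two classical inequalities. They are the Sobolev inequality on $\cA$ and the Hardy-Littlewood-Sobolev inequality on $\R$ (see \cite{St}):
\begin{gather}
\Big\|\sum_{k\ge k_0}c_ke_k\Big\|_{L^q(\cA)}^2\le C_q\sum_{k\ge k_0}\mu_k^{1-2/q}|c_k|^2\qquad(2\le q<\infty),\label{sobA}\\
\iint|t-s|^{-1/2}|g(t)g(s)|\,ds\,dt\le C\|g\|_{L^{4/3}(\R)}^2.\label{HLS}
\end{gather}

Section \ref{s2} introduces model operators on the line and a seminorm $N$ which plays the role of the $L^\infty$ norm. Section \ref{s3} compares functions of $\Lambda$ with functions of the models. Section \ref{s4} turns dyadic bounds on $N$ into $L^q$ bounds. The main results are proved in Section \ref{s5}, and Theorems \ref{t1} and \ref{t5} in Section \ref{s6}.

Throughout, $\theta=1-2/q\in(0,1)$, so that $\sigma_{\rm w}=3\theta/4$ and $\sigma_{\rm S}=\theta/4$. The norm $\|\cdot\|$ is that of $L^2(\R)$ or $L^2_G$. Implicit constants may depend on $\cS$, $r_1$, $\varphi$ and the exponents, but never on the frequency, the angular mode or the position in the cusp.

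\section{Separation of variables and elliptic estimates}\label{s2}

\subsection{Separation of variables}

For a function $\beta$ of $r$, write $w_\beta=\beta'^2/4-\beta''/2$. For $\psi\in L^2_G$ and $r>r_0$, define
$$\psi_k(r)=e^{-\phi(r)/2}\int_\cA\psi(r,\alpha)\overline{e_k(\alpha)}\,d\alpha.$$
On the end, the measure is $e^{-\phi}dr\,d\alpha$ and $\Delta=\partial_r^2-\phi'\partial_r+e^{2\phi}\Delta_\cA$. Hence, for $\psi\in\cD$,
\begin{equation}\label{radial}
(-\Delta\psi)_k=\big(-\partial_r^2+\mu_k^2e^{2\phi}+w_\phi\big)\psi_k.
\end{equation}
Parseval's identity, applied to $\psi$ and to its gradient, gives
\begin{equation}\label{parseval}
\sum_k\int_{r_0}^\infty|\psi_k|^2dr\le\|\psi\|^2,\qquad
\sum_k\int_{r_0}^\infty\Big(\big|\psi_k'+\tfrac12\phi'\psi_k\big|^2+\mu_k^2e^{2\phi}|\psi_k|^2\Big)dr\le\|\Lambda\psi\|^2.
\end{equation}

Fix $\epsilon>0$ with $r_1-3\epsilon>r_0$. Fix real cutoffs $\chi\in C_0^\infty(-3\epsilon,3\epsilon)$ and $\tilde\chi\in C_0^\infty(\R)$, equal to $1$ on $[-2\epsilon,2\epsilon]$ and $[-3\epsilon,3\epsilon]$ respectively. For $n\ge0$ and $k\ge k_0$, set
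\begin{gather*}
y_n=r_1+n\epsilon,\qquad I_n=[y_n-\epsilon,y_n+\epsilon],\qquad\psi_{nk}(r)=\chi(r-y_n)\psi_k(r),\\
m_{nk}=\mu_ke^{\phi(y_n)},\qquad\beta_n(r)=\tilde\chi(r-y_n)\big(\phi(r)-\phi(y_n)\big).
\end{gather*}
By (\ref{hyp}), the $m_{nk}$ have a positive lower bound, and $\beta_n$ and each of its derivatives are bounded uniformly in $n$. We call {\it model operator} any operator
$$H=-\partial_r^2+m^2e^{2\beta}+w_\beta\quad\mbox{on }L^2(\R),\qquad{\rm Dom}(H)=H^2(\R),$$
in which $m$ and $\beta$ obey these same bounds. Its quadratic form is $\|f'+\frac12\beta'f\|^2+m^2\|e^\beta f\|^2$, so $A=\sqrt H$ is well defined. We denote by $H_{nk}=A_{nk}^2$ the model with $m=m_{nk}$ and $\beta=\beta_n$. It coincides with the operator in (\ref{radial}) where $|r-y_n|<3\epsilon$. These intervals have bounded overlap, so (\ref{parseval}) yields
\begin{equation}\label{orth}
\sum_{n,k}\|\psi_{nk}\|^2\lesssim\|\psi\|^2,\qquad\sum_{n,k}\|A_{nk}\psi_{nk}\|^2\lesssim\|\psi\|_{H^1_G}^2.
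\end{equation}
Sums over $n,k$ always run over $n\ge0$, $k\ge k_0$.

\subsection{Elliptic estimates}

The expression of the quadratic form shows that
\begin{equation}\label{ell1}
\|f'\|+m\|f\|\lesssim\|Af\|.
\end{equation}
In particular $A\ge cm$ for some $c>0$, so that $m^2\|f\|+m\|f'\|\lesssim m\|Af\|\lesssim\|Hf\|$. Since $f''=(m^2e^{2\beta}+w_\beta)f-Hf$, it follows that
\begin{equation}\label{ell2}
\|f''\|+m\|f'\|+m^2\|f\|\lesssim\|Hf\|.
\end{equation}
From $\|f\|_{L^\infty}^2\le2\|f\|\|f'\|$ we also get
\begin{equation}\label{sob1}
\|f\|_{L^\infty}^2\lesssim\|f\|\,\|Af\|\lesssim m^{-1}\|Af\|^2.
\end{equation}
For a family $g=(g_{nk})$ of functions on $\R$, define
$$N(g)=\Big(\sum_{n,k}m_{nk}\|g_{nk}\|_{L^\infty(I_n)}^2\Big)^{1/2}.$$
For a function $\psi$ on $\cS$, we write $N(\psi)$ for $N((\psi_{nk}))$. The intervals $I_n$ cover $[r_1,\infty)$ and $\mu_ke^\phi\approx m_{nk}$ on $I_n$. Together with (\ref{sob1}) and (\ref{orth}), this gives
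\begin{equation}\label{Nsob}
\sum_{k\ge k_0}\mu_k\sup_{r\ge r_1}e^{\phi(r)}|\psi_k(r)|^2\lesssim N(\psi)^2\lesssim\|\psi\|_{H^1_G}^2.
\end{equation}

\section{Functional calculus}\label{s3}

To treat both equations together, let $\omega(x)$ be either $x$ (wave case) or $-x^2/2$ (Schr\"odinger case). Fix $\zeta\in C_0^\infty(1/4,2)$ equal to $1$ on $[1/2,1]$. For $h\in(0,1]$, put
$$\Phi_t(\lambda)=\zeta(h\lambda)\,e^{it\omega(h\lambda)/h},\qquad\lambda\in\R.$$

\begin{prop}\label{pcomp}
For $\psi\in\cD$ and $|t|\le\epsilon/4$,
$$N\big(\Phi_t(\Lambda)\psi\big)^2\lesssim\sum_{n,k}m_{nk}\|\Phi_t(A_{nk})\psi_{nk}\|_{L^\infty}^2+h^2\|\psi\|_{H^1_G}^2.$$
\end{prop}

\begin{proof}
Consider the family
$$D(s)=\big((\cos(s\Lambda)\psi)_{nk}-\cos(sA_{nk})\psi_{nk}\big)_{n,k}.$$
By (\ref{Nsob}), (\ref{sob1}) and (\ref{orth}), we have $N(D(s))\lesssim\|\psi\|_{H^1_G}$ for all $s$. Where $|r-y_n|\le2\epsilon$, both terms of $D_{nk}$ are smooth solutions of $\partial_s^2u+H_{nk}u=0$ with the same Cauchy data. By finite propagation speed they agree on $I_n$ for $|s|\le\epsilon$. Thus $N(D(s))=0$ for $|s|\le\epsilon$.

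Since $\Phi_t$ vanishes on $(-\infty,0]$, Fourier inversion gives, for $\lambda\ge0$,
$$\Phi_t(\lambda)=\frac1\pi\int\widehat{\Phi_t}(s)\cos(s\lambda)\,ds,\qquad\widehat{\Phi_t}(s)=\frac1h\int\zeta(x)e^{i(t\omega(x)-sx)/h}dx.$$
If $|s|\ge\epsilon$, then $|t\omega'(x)-s|\ge|s|/2$ on the support of $\zeta$, and two integrations by parts give $|\widehat{\Phi_t}(s)|\lesssim hs^{-2}$. Therefore
$$N\Big(\big((\Phi_t(\Lambda)\psi)_{nk}-\Phi_t(A_{nk})\psi_{nk}\big)_{n,k}\Big)\lesssim\int_{|s|\ge\epsilon}hs^{-2}N(D(s))\,ds\lesssim h\|\psi\|_{H^1_G}.\qedhere$$
\end{proof}

We also need a spectral multiplier with compactly supported kernel. Choose an even function $\eta\in C_0^\infty(-1/2,1/2)$ with $\eta\ge0$ and $\int\eta=1$, and let
$$\rho(\lambda)=\int\eta(s)\cos(s\lambda)\,ds.$$
This is a real Schwartz function, and $\rho\ge\cos1>0$ on $[0,2]$.

\begin{lemm}\label{lker}
Let $H=A^2$ be a model operator and $h\in(0,1]$. For every $y\in\R$ there is a real function $f_y\in C^\infty(\R)$ such that
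\begin{equation}\label{fy}
{\rm supp}\,f_y\subset[y-h,y+h],\qquad\|A^jf_y\|\le C_jh^{-j-1/2}\quad(j\ge0),
\end{equation}
and such that, for every bounded Borel function $\Phi$,
\begin{equation}\label{L1Linf}
\|\rho(hA)^2\Phi(A)\|_{L^1\to L^\infty}\le\sup_y\|\Phi(A)f_y\|_{L^\infty}.
\end{equation}
\end{lemm}

\begin{proof}
By (\ref{sob1}) and the spectral theorem,
$$|(\rho(hA)^2A^jg)(y)|\le C_jh^{-j-1/2}\|g\|.$$
For $j=0$ this provides $f_y\in L^2$ with $(\rho(hA)^2g)(y)=\int f_yg$. It is real because $H$ has real coefficients. For general $j$ we get the bounds in (\ref{fy}), hence smoothness. By finite propagation speed, $\rho(hA)=\int\eta(s)\cos(shA)ds$ enlarges supports by less than $h/2$, which locates the support of $f_y$. Finally
$$(\rho(hA)^2\Phi(A)g)(y)=\int f_y\,\Phi(A)g=\int g\,\Phi(A)f_y,$$
and (\ref{L1Linf}) follows.
\end{proof}

\section{Summation over frequencies}\label{s4}

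Let $E_0={\bf 1}_{[0,1]}(\Lambda)$ and $E_j={\bf 1}_{(2^{j-1},2^j]}(\Lambda)$ for $j\ge1$. The following proposition replaces the Littlewood-Paley inequality.

\begin{prop}\label{psum}
Let $\nu>0$ and $2\le p_0<\infty$. Let $J$ be an interval and let $U(t)$ be $e^{it\Lambda}$ or $e^{it\Delta}$. Assume that $\psi\in\cD$ satisfies
$$\|N(U(t)E_j\psi)\|_{L^{p_0}(J)}\le K2^{j\nu}\|E_j\psi\|\qquad\mbox{for all }j\ge0.$$
Then
$$\|QU(t)\psi\|_{L^{p_0/\theta}(J;L^q_{G_0})}\lesssim K^\theta\|\psi\|_{H_G^{\theta\nu}},$$
with a constant independent of $J$.
\end{prop}

\begin{proof}
Let $\sigma=\theta\nu$. We first show that every $\psi\in\cD$ satisfies
\begin{equation}\label{hedberg}
\|Q\psi\|_{L^q_{G_0}}\lesssim\Big(\sum_j4^{j\sigma}\|E_j\psi\|^2\Big)^{\frac{1-\theta}2}\Big(\sum_j4^{j(\sigma-\nu)}N(E_j\psi)^2\Big)^{\frac\theta2}.
\end{equation}
For $r\ge r_1$ and $k\ge k_0$, write $c_k=e^{\phi/2}\psi_k$ and $c_{jk}=e^{\phi/2}(E_j\psi)_k$, and set
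$$g_k(r)=\sup_j2^{j\sigma}|c_{jk}(r)|,\qquad M_k=\sup_j\sup_{r\ge r_1}2^{j(\sigma-\nu)}|c_{jk}(r)|.$$
Summing two geometric series, we find
$$|c_k(r)|\le\sum_{j\in\mathbb Z}\min\big(2^{j(\nu-\sigma)}M_k,\,2^{-j\sigma}g_k(r)\big)\lesssim M_k^\theta\,g_k(r)^{1-\theta}.$$
By (\ref{sobA}) and H\"older's inequality in $k$,
$$\|Q\psi(r,\cdot)\|_{L^q(\cA)}^2\lesssim\sum_k\mu_k^\theta|c_k(r)|^2\lesssim\Big(\sum_k\mu_kM_k^2\Big)^\theta\Big(\sum_kg_k(r)^2\Big)^{1-\theta}.$$
Raise this to the power $q/2=1/(1-\theta)$ and integrate against $e^{-\phi}dr$. We obtain (\ref{hedberg}), because (\ref{parseval}) and (\ref{Nsob}) give
$$\int_{r_1}^\infty\sum_kg_k^2\,e^{-\phi}dr\le\sum_j4^{j\sigma}\|E_j\psi\|^2,\qquad\sum_k\mu_kM_k^2\lesssim\sum_j4^{j(\sigma-\nu)}N(E_j\psi)^2.$$

Now apply (\ref{hedberg}) to $U(t)\psi$. The first sum is independent of $t$ and comparable to $\|\psi\|_{H^\sigma_G}^2$. By the triangle inequality and the assumption, the $L^{p_0/2}(J)$ norm of the second sum is $\lesssim K^2\|\psi\|_{H^\sigma_G}^2$. This proves the proposition.
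\end{proof}

\section{Strichartz estimates}\label{s5}

\subsection{Reduction of the problem}

Everything rests on the following dispersion estimate, which has the same form for the two equations. Its proof occupies subsections \ref{ssb} to \ref{ssw}.

\begin{prop}\label{pdisp}
Given $C_0>0$, there is $t_0>0$ with the following property. For every model operator $H=A^2$, every $h\in(0,1]$ with $mh\le C_0$, every $y\in\R$ and $0<|t|\le t_0$,
\begin{align}
\|e^{-ithH/2}f_y\|_{L^\infty}&\lesssim m^{-1}h^{-3/2}|t|^{-1/2},\label{dS}\\
\|\cos(tA)f_y\|_{L^\infty}&\lesssim m^{-1}h^{-3/2}|t|^{-1/2}.\label{dW}
\end{align}
\end{prop}

We first deduce a single estimate on $\cS$ from which the main results follow.

\begin{prop}\label{pN}
Let $j\ge0$. Assume either that $U(t)=e^{it\Lambda}$ and $\tau\ge1$, or that $U(t)=e^{it\Delta}$ and $\tau\ge2^{-j}$. Then
\begin{equation}\label{Nend}
\|N(U(t)E_j\psi)\|_{L^4([0,\tau])}\lesssim\tau^{1/4}\,2^{3j/4}\|E_j\psi\|.
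\end{equation}
\end{prop}

\begin{proof}
For $j=0$ this follows from (\ref{Nsob}). Let $j\ge1$ and $h=2^{-j}$. Take $C_0=2/c$, where $A\ge cm$ as in Section \ref{s2}, and decrease $t_0$ so that $t_0\le\epsilon/4$. We claim that every model operator satisfies
\begin{equation}\label{str1}
m^{1/2}\|\Phi_t(A)f\|_{L^4([0,t_0];L^\infty)}\lesssim h^{-3/4}\|f\|.
\end{equation}
If $mh>C_0$, then $\Phi_t(A)=0$. Otherwise we use the $TT^*$ argument. Let $V(t)=e^{it\omega(hA)/h}$ and, for $g\in C([0,t_0];L^1\cap L^2)$, let
$$R_\pm=\int_0^{t_0}V(\pm t)\rho(hA)g(t)\,dt.$$
In the Schr\"odinger case and in the wave case respectively,
\begin{align*}
\|R_-\|^2&=\iint\big(\rho(hA)^2e^{-i(t-s)hH/2}g(s),g(t)\big)\,ds\,dt,\\
\|R_-\|^2+\|R_+\|^2&=2\iint\big(\rho(hA)^2\cos((t-s)A)g(s),g(t)\big)\,ds\,dt.
\end{align*}
In both cases (\ref{L1Linf}), Proposition \ref{pdisp} and (\ref{HLS}) give
$$\|R_-\|^2\lesssim m^{-1}h^{-3/2}\|g\|_{L^{4/3}([0,t_0];L^1)}^2.$$
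By duality, (\ref{str1}) holds with $\rho(hA)V(t)$ in place of $\Phi_t(A)$. Since $\Phi_t(A)=\rho(hA)V(t)(\zeta/\rho)(hA)$ and $\zeta/\rho$ is bounded, the claim follows.

Now suppose that $\psi=E_j\psi$. Then $\Phi_t(\Lambda)\psi=e^{it\omega(h\Lambda)/h}\psi$ and $h\|\psi\|_{H^1_G}\lesssim\|\psi\|$. Take the $L^2([0,t_0])$ norm in Proposition \ref{pcomp}, and use (\ref{str1}) and (\ref{orth}). This gives
$$\big\|N\big(e^{it\omega(h\Lambda)/h}\psi\big)\big\|_{L^4([0,t_0])}^2\lesssim h^{-3/2}\sum_{n,k}\|\psi_{nk}\|^2+\|\psi\|^2\lesssim h^{-3/2}\|\psi\|^2.$$
The group here is $e^{it\Lambda}$ or $e^{ith\Delta/2}$. So we have proved (\ref{Nend}) for $\tau=t_0$ in the wave case and, after rescaling time, for $\tau=t_0h/2$ in the Schr\"odinger case. As $U(t)$ is unitary and commutes with $E_j$, the same bound holds on every translate of these intervals. Adding the fourth powers gives (\ref{Nend}).
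\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2} and Corollary \ref{c4}]
By (\ref{Nend}) with $\tau=1$, Proposition \ref{psum} applies with $p_0=4$ and $\nu=3/4$. For both groups we get
\begin{equation}\label{both}
\|QU(t)\psi\|_{L^{4/\theta}([0,1];L^q_{G_0})}\lesssim\|\psi\|_{H_G^{3\theta/4}}.
\end{equation}
For a Schr\"odinger pair, $4/\theta=2p$ and $3\theta/4=1/p+\sigma_{\rm S}$, so (\ref{both}) is Corollary \ref{c4}.

For a wave pair, $4/\theta=p$ and $3\theta/4=\sigma_{\rm w}$. The estimate (\ref{both}) also holds for $e^{-it\Lambda}=e^{i(1-t)\Lambda}e^{-i\Lambda}$. It therefore controls
$$(1-E_0)\Psi(t)=\frac12\sum_\pm e^{\pm it\Lambda}\big((1-E_0)\psi_0\mp i\Lambda^{-1}(1-E_0)\psi_1\big).$$
For the remaining part, (\ref{hedberg}) and (\ref{Nsob}) give, for $t\in[0,1]$,
$$\|QE_0\Psi(t)\|_{L^q_{G_0}}\lesssim\|E_0\Psi(t)\|\le\|E_0\psi_0\|+\|E_0\psi_1\|.$$
Theorem \ref{t2} follows.
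\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t3}]
Let $\tilde\psi=\varphi(-h^2\Delta)\psi\in\cD$. There is $C\ge1$, depending only on $\varphi$, such that $E_j\tilde\psi=0$ unless $h\le C2^{-j}$. For such $j$, H\"older's inequality and (\ref{Nend}) with $\tau=C2^{-j}$ give
$$\|N(e^{it\Delta}E_j\tilde\psi)\|_{L^2([0,h])}\lesssim\tau^{1/2}2^{3j/4}\|E_j\tilde\psi\|\lesssim2^{j/4}\|E_j\tilde\psi\|.$$
Apply Proposition \ref{psum} with $p_0=2$ and $\nu=1/4$. Since $2/\theta=p$, $\theta/4=\sigma_{\rm S}$ and $\varphi$ is bounded, the theorem follows.
\end{proof}

\subsection{The velocity field}\label{ssb}

\begin{lemm}\label{lburg}
Let $X=\R$ or $X=[-1,1]$. Let $F\in C^\infty(\R\times X,\R)$ be bounded by $M$ together with its derivatives of order at most $2$. If $X=[-1,1]$, assume that $F(r,\pm1)=0$. Then there are $T\in(0,1]$ and a smooth function
$$b:\{(t,r)\ |\ 0<t\le T,\ r\in tX\}\to X$$
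such that $B=tb$ satisfies
\begin{gather}
B_t=b(1-B_r)+tF(r,b),\label{burg}\\
B=r+O(t^2),\qquad B_r=1+O(t),\qquad B_{rr}=O(1).\label{Best}
\end{gather}
If $X=[-1,1]$, then in addition $b(t,\pm t)=\pm1$, and $B_t$ and $B_{tt}$ are $O(1)$. The time $T$ and all constants depend only on $M$.
\end{lemm}

\begin{proof}
For $v\in X$, let $x(t,v)$ be the solution of
$$\ddot x=F(x,\dot x),\qquad x(0)=0,\quad\dot x(0)=v.$$
If $X=[-1,1]$, all lines of slope $\pm1$ are trajectories. Hence $x(t,\pm1)=\pm t$ and, by uniqueness, $\dot x$ stays in $X$. In both cases $t\dot x-x=O(t^2)$, since $\ddot x$ is bounded. Differentiating the equation once and twice in $v$ and using Gronwall's lemma, we get for $0\le t\le1$
$$\dot x_v=1+O(t),\qquad x_v=t+O(t^2),\qquad\dot x_{vv}=O(t),\qquad x_{vv}=O(t^2).$$
For $0<t\le T$ with $T$ small, $x_v\ge t/2$, so $v\mapsto x(t,v)$ is a diffeomorphism from $X$ onto $tX$. Define $b$ by $b(t,x(t,v))=\dot x(t,v)$. Differentiating in $t$ gives Burgers' equation $b_t+bb_r=F(r,b)$, which is equivalent to (\ref{burg}). The bounds (\ref{Best}) follow from
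$$B-r=t\dot x-x,\qquad B_r=\frac{t\dot x_v}{x_v},\qquad B_{rr}=t\,\frac{\dot x_{vv}x_v-\dot x_vx_{vv}}{x_v^3}.$$
If $X=[-1,1]$, then $|b|\le1$, so $B_t=O(t)$ by (\ref{burg}), and $b_r,b_t=O(1/t)$. Differentiating (\ref{burg}), we find successively
\begin{align*}
B_{tr}&=b_r(1-B_r)-bB_{rr}+t(F_r+F_vb_r)=O(1),\\
B_{tt}&=b_t(1-B_r)-bB_{tr}+F+tF_vb_t=O(1).\qedhere
\end{align*}
\end{proof}

The class of model operators is invariant under translations and $f_y$ is real. In proving Proposition \ref{pdisp} we may therefore assume that $y=0$ and $t>0$. We write $f=f_0$.

\subsection{Proof of Proposition \ref{pdisp}: the Schr\"odinger equation}

The function $u(t)=e^{-ithH/2}f$ solves $Lu=0$, where
\begin{equation}\label{defL}
L=ih\partial_t+\frac{h^2}2\partial_r^2-W,\qquad W=\frac{h^2}2\big(m^2e^{2\beta}+w_\beta\big).
\end{equation}
As $mh\le C_0$, the potential $W$ and its derivatives are uniformly bounded. For such a potential, $u$ is a smooth function of $t$ with values in the Schwartz space, which justifies the computations below. Take $B$ from Lemma \ref{lburg} with $X=\R$ and $F=-W'$, and set
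$$Z=-iht\,\partial_r-B.$$
By (\ref{burg}) we have $B_t+tW'=b(1-B_r)$, so that
$$[L,Z]=h^2(1-B_r)\partial_r-ih(B_t+tW')-\frac{h^2}2B_{rr}=ih\,\frac{1-B_r}t\,Z-\frac{h^2}2B_{rr}.$$
Thus $\|LZu\|\lesssim h\|Zu\|+h^2\|f\|$ by (\ref{Best}). Moreover $Zu(t)\to-rf$ in $L^2$ as $t\to0$, and $\|rf\|\le h\|f\|$ by (\ref{fy}). Duhamel's formula gives
$$\|Zu(t)\|\lesssim h\|f\|+\int_0^t\|Zu(s)\|\,ds,\qquad0<t\le T,$$
and so $\|Zu(t)\|\lesssim h\|f\|$ by Gronwall's lemma. Since $B$ is real, we have $ht\,\partial_r|u|^2=-2\,{\rm Im}(\bar u\,Zu)$. Integrating in $r$,
$$\|u(t)\|_{L^\infty}^2\le\frac2{ht}\|u(t)\|\,\|Zu(t)\|\lesssim\frac{\|f\|^2}t\lesssim\frac1{ht}.$$
This implies (\ref{dS}) for $t\le T$, because $mh\le C_0$.\qed

\subsection{Proof of Proposition \ref{pdisp}: the wave equation}\label{ssw}

Take $b$, $B$ and $T$ from Lemma \ref{lburg} with
$$X=[-1,1],\qquad F(r,v)=-(1-v^2)\beta'(r).$$
(The corresponding trajectories are the causal geodesics of the metric $e^{2\beta}(dt^2-dr^2)$.) For $t\le2h$, (\ref{sob1}) and (\ref{fy}) give $\|\cos(tA)f\|_{L^\infty}\lesssim h^{-1}$, which implies (\ref{dW}) since $mh\le C_0$. It remains to treat $2h\le t\le T/4$. We shift time and consider the real function
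$$u(t)=\cos((t-2h)A)f,\qquad2h\le t\le T.$$
It is smooth and supported in $|r|\le t-h$, strictly inside the cone where $b$ is defined. It suffices to show that
\begin{equation}\label{goal}
u(t_*,r_*)^2\lesssim m^{-2}h^{-3}t_*^{-1},\qquad4h\le t_*\le T/2,\quad|r_*|<t_*.
\end{equation}

\medskip\noindent{\bf The commutator.} Set
$$P=\partial_t^2-\partial_r^2+m^2e^{2\beta},\qquad Z=t\partial_r+B\partial_t,\qquad z=Zu,$$
where $z$ is extended by zero outside the cone. The commutator of the mass term with $Z$ is $-2t\beta'm^2e^{2\beta}$. We eliminate $m$ from it by writing $m^2e^{2\beta}u=Pu-u_{tt}+u_{rr}$, and obtain
$$[P,Z]u=2(1-B_r)u_{rt}+2(B_t+t\beta')u_{tt}-2t\beta'u_{rr}+(B_{tt}-B_{rr})u_t-2t\beta'Pu.$$
By (\ref{burg}) we have $B_t+t\beta'=b(1-B_r)+tb^2\beta'$. The second derivatives therefore combine into $Zu_t$ and $Zu_r$:
$$[P,Z]u=2\,\frac{1-B_r}t\,Zu_t+2\beta'\,(b\,Zu_t-Zu_r)+(B_{tt}-B_{rr})u_t-2t\beta'Pu.$$
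All the coefficients here are bounded, by Lemma \ref{lburg}. Furthermore
$$Zu_t=z_t-u_r-B_tu_t,\qquad Zu_r=z_r-B_ru_t,\qquad Pu=-w_\beta u.$$
Since $Pz=[P,Z]u-Z(w_\beta u)$, we conclude that, uniformly in $m$,
\begin{equation}\label{system}
|Pu|+|Pz|\lesssim|u|+|u_t|+|u_r|+|z|+|z_t|+|z_r|.
\end{equation}

\medskip\noindent{\bf The energy estimate.} Let
$$\cE=u_t^2+u_r^2+z_t^2+z_r^2+m^2e^{2\beta}(u^2+z^2),\qquad\cF=2u_tu_r+2z_tz_r.$$
At $t=2h$ we have
$$u=f,\qquad u_t=0,\qquad z=2hf',\qquad z_t=f'-BHf,\qquad|B|\le2h.$$
Hence (\ref{ell1}), (\ref{ell2}) and (\ref{fy}) give
$$\int\cE(2h,r)\,dr\lesssim\|Af\|^2+h^2\|Hf\|^2\lesssim h^{-3}.$$
By (\ref{system}) and the lower bound on $m$, there is a uniform constant $K$ such that
$$\cE_t-\cF_r=2u_tPu+2z_tPz\le K\cE.$$
Let $\gamma:\R\to[2h,T]$ be any Lipschitz function with $|\gamma'|\le1$. Integrating the inequality $\partial_t(e^{-Kt}\cE)-\partial_r(e^{-Kt}\cF)\le0$ over the region $2h\le t\le\gamma(r)$, we get
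$$\int e^{-K\gamma(r)}\big(\cE+\gamma'\cF\big)(\gamma(r),r)\,dr\le\int\cE(2h,r)\,dr.$$
Since $\cE-|\cF|\ge m^2e^{2\beta}(u^2+z^2)$, it follows that
\begin{equation}\label{flux}
\int(u^2+z^2)(\gamma(r),r)\,dr\lesssim m^{-2}h^{-3}.
\end{equation}

\medskip\noindent{\bf The pointwise bound.} We take for $\gamma$ an integral curve of $Z$. On $J=[r_*,r_*+t_*/2]$, solve
$$\gamma'(r)=b(\gamma(r),r),\qquad\gamma(r_*)=t_*.$$
The rays $t=\pm r$ solve the same differential equation, so the curve stays inside the cone. Since $|b|\le1$, it also satisfies $2h\le t_*/2\le\gamma\le3t_*/2\le T$. It is thus defined on all of $J$, and we extend it by constants outside $J$.

The function $g(r)=u(\gamma(r),r)$ satisfies $g'=z/\gamma$ on $J$, where $\gamma\ge|J|$. The Sobolev inequality on $J$ gives
$$u(t_*,r_*)^2\lesssim\frac1{|J|}\int_J\big(g^2+|J|^2g'^2\big)dr\le\frac2{t_*}\int_J(u^2+z^2)(\gamma(r),r)\,dr.$$
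Together with (\ref{flux}), this is (\ref{goal}). Proposition \ref{pdisp} is proved, and with it Theorems \ref{t2} and \ref{t3} and Corollary \ref{c4}.\qed

\section{Counterexamples}\label{s6}

Both lower bounds come from H\"older's inequality. If $v$ is supported in $\Omega\subset\cS_0$ and $\|v\|=1$, then
\begin{equation}\label{holder}
\|\Psi-v\|_{L^2(\Omega)}\le\frac12\qquad\Longrightarrow\qquad\|\Psi\|_{L^q_{G_0}}\ge\frac12\,{\rm vol}(\Omega)^{-\theta/2}.
\end{equation}
It is therefore enough to approximate solutions in $L^2$ within a fixed error. We fix $a\in C_0^\infty(-1,1)$ with $\|a\|=1$.

\subsection{Proof of Theorem \ref{t1}}

For large $n$, let $\psi_n=e^{\phi(r)/2}a(r-n)e_0(\alpha)$, so that $\|\psi_n\|=1$. By (\ref{radial}) with $\mu_0=0$ and by (\ref{hyp}), the sequence $(\psi_n)$ is bounded in $H^\sigma_G$ for every $\sigma$. For each choice of $U(t)$, the spectral theorem gives
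$$\|U(t)\psi_n-\psi_n\|\le|t|\,\|\psi_n\|_{H^2_G}.$$
This is at most $1/2$ on a time interval independent of $n$. The volume of the support of $\psi_n$ tends to zero by (\ref{hyp}), so (\ref{holder}) shows that $\|U(t)\psi_n\|_{L^q_{G_0}}\to\infty$ uniformly on that interval.\qed

\subsection{Proof of Theorem \ref{t5}}

We use the leading term of a wave packet, as in Hagedorn \cite{Hag}. For small $h$, choose $y>r_1+1$ with $h\mu_{k_0}e^{\phi(y)}=1$. On $[y-1,y+1]$, the potential
$$W=\frac{h^2}2\big(\mu_{k_0}^2e^{2\phi}+w_\phi\big)$$
and its derivatives are bounded uniformly in $h$. Define $x(t)$ and $S(t)$ by
$$\ddot x=-W'(x),\qquad x(0)=y,\quad\dot x(0)=0,\qquad S(t)=\int_0^t\Big(\frac{\dot x^2}2-W(x)\Big)ds.$$
For some $t_1\in(0,1]$ independent of $h$, we have $|x(t)-y|\le1/2$ on $[0,t_1]$. Put
$$g(t,r)=h^{-1/4}a\Big(\frac{r-x}{\sqrt h}\Big)e^{i\Theta/h},\qquad\Theta=S+\dot x\,(r-x).$$
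With $L$ as in (\ref{defL}) for the present $W$, a direct computation gives
$$Lg=h^{-1/4}e^{i\Theta/h}\Big(\frac h2a''-\big[W(r)-W(x)-W'(x)(r-x)\big]a\Big),$$
where $a$ and $a''$ are evaluated at $(r-x)/\sqrt h$. Hence $\|Lg\|\lesssim h$.

Let $v(t)=e^{\phi/2}g(t)e_{k_0}$ and $\psi^h=v(0)$. For small $h$ we have $\|v(t)\|=1$ and $Qv(t)=v(t)$, and the support of $v(t)$ has volume $\lesssim h^{1/2}e^{-\phi(y)}\lesssim h^{3/2}$. By (\ref{radial}) and Duhamel's formula, after decreasing $t_1$,
$$\|e^{ith\Delta/2}\psi^h-v(t)\|\le Ct\le\frac14,\qquad0\le t\le t_1.$$
We also have $\|h^2\Delta\psi^h\|\le C_1$ by (\ref{radial}). This has two consequences. First, by interpolation,
\begin{equation}\label{datanorm}
\|\psi^h\|_{H^\sigma_G}\lesssim h^{-\max(\sigma,0)},\qquad\sigma\le2,
\end{equation}
and the same argument on $\cS_0$ gives this bound in $H^\sigma_{G_0}$. Second, if $0\le\varphi\le1$ and $\varphi=1$ on $[0,4C_1]$, then $\|(1-\varphi(-h^2\Delta))\psi^h\|\le1/4$.

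Since $Q$ is a contraction, it follows that
$$\|Qe^{ith\Delta/2}\varphi(-h^2\Delta)\psi^h-v(t)\|_{L^2_{G_0}}\le\frac12,\qquad0\le t\le t_1.$$
By (\ref{holder}), the $L^q_{G_0}$ norm of $Qe^{it\Delta}\varphi(-h^2\Delta)\psi^h$ is $\gtrsim h^{-3\theta/4}$ for $0\le t\le t_1h/2$. As $1/p=\theta/2$, we obtain
$$\|Qe^{it\Delta}\varphi(-h^2\Delta)\psi^h\|_{L^p([0,h];L^q_{G_0})}\gtrsim h^{\theta/2-3\theta/4}=h^{-\sigma_{\rm S}}.$$
Comparing with (\ref{datanorm}) completes the proof.\qed

\end{document}
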